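\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eee}{\mathrm e}
\newcommand{\s}{\sigma}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Variable speed branching Brownian motion]
{Variable speed branching Brownian motion.\\
A short proof for the weak correlation regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bovier and Hartung on
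the extremal process of variable speed branching Brownian motion whose speed
function lies strictly below the diagonal. We count the branching events at
which two children both have extremal descendants, and bound their expected
number by an explicit Gaussian integral. The same bound yields the law of the
clusters and the constant in the limit. The proof uses no Gaussian comparison,
localisation of paths, F-KPP asymptotics or spine decomposition, and it needs
no regularity of the speed function beyond the existence of its two end slopes.
\end{abstract}

\maketitle

\section{Introduction}

How much correlation a Gaussian process on a tree can carry before its extremes
stop resembling those of independent variables is a question that comes from
the theory of spin glasses. Variable speed branching Brownian motion, which
goes back to Derrida and Spohn \cite{DS}, is a family of models in which it has
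a precise answer.

The models are built on a Galton--Watson tree in continuous time. Particles
branch at rate one and have $k\geq1$ children with probability $p_k$, where
$\sum_k kp_k=2$ and $K\equiv\sum_k k(k-1)p_k<\infty$. Let $n(s)$ be the number
of particles at time $s$. Fix a horizon $t$ and a non-decreasing,
right-continuous function $V$ on $[0,t]$ with $V(0)=0$. In branching Brownian
motion (BBM) with \emph{speed function} $V$, the first particle moves as
$B_{V(s)}$, where $B$ is Brownian motion started at $0$. Children start from
the position of their parent and continue independently with the same time
change. Given the tree, the positions $x_i(s)$, $i\leq n(s)$, are thus centred
Gaussian with covariances $V(d_{ij})$, where $d_{ij}$ is the time at which the
ancestral lines of $i$ and $j$ separate and $d_{ii}=s$. We write $\FF_s$ for
the $\s$-algebra generated by the process up to time $s$. Standard BBM, denoted
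by $\bar x$, has $V(s)=s$. \emph{Variable speed BBM} has
\begin{equation}
V(s)=tA(s/t)
\end{equation}
for a fixed non-decreasing, right-continuous function $A:[0,1]\to[0,1]$.

For standard BBM, the law of the maximum was found by Bramson \cite{Br} and by
Lalley and Sellke \cite{LS}, and the extremal process by A\"{\i}d\'ekon et al.\
\cite{ABBS} and Arguin et al.\ \cite{ABK13}. For strictly concave $A$, see Fang
and Zeitouni \cite{FZ} and Maillard and Zeitouni \cite{MZ}. The \emph{weak
correlation regime} $A(x)<x$ was solved by Bovier and Hartung in two steps. In
\cite{BH14} they treated functions with two linear pieces, using sharp
estimates for the F-KPP equation. In \cite{BH15} they reduced the general case
to this one by a Gaussian interpolation in which the paths are confined to a
tube; see also \cite{Bo}. Alban et al.\ \cite{ABGH} follow the same two steps
for speed functions that approach the diagonal. Berestycki et al.\ \cite{BBCM}
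used a spine decomposition to obtain a simpler construction of the clusters,
and Luo \cite{Lu1,Lu2} used spines to treat two-speed branching random walks.
As far as we know, the existing proofs for general $A$ all pass through the
two-speed case and Gaussian comparison.

In this paper we prove the theorem of \cite{BH15} directly, for all admissible
$A$ at once. None of the results just mentioned is used.

\subsection{Results}

We make the following two assumptions.
\begin{itemize}
\item[(A1)] $A(0)=0$, $A(1)=1$, and $A(x)<x$ for $0<x<1$.
\item[(A2)] The following limits exist and lie in the indicated ranges:
\[
\s_b^2\equiv\lim_{x\downarrow0}\frac{A(x)}{x}\in[0,1),\qquad
\s_e^2\equiv\lim_{x\uparrow1}\frac{1-A(x)}{1-x}\in(1,\infty].
\]
\end{itemize}
Throughout, $\infty\cdot0=0$. For standard BBM and $0\leq\s<\infty$, set
\begin{equation}
M_s=\max_{k\leq n(s)}\bar x_k(s),\quad
\Delta_s=\sum_{k\leq n(s)}\delta_{\bar x_k(s)-M_s},\quad
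Y_\s(s)=\sum_{k\leq n(s)}\eee^{-(1+\s^2)s+\sqrt2\s\bar x_k(s)}.
\end{equation}
The \emph{McKean martingale} $Y_\s(s)$ is positive with mean one, so it has an
almost sure limit $Y_\s$.

\begin{theorem}[Bovier and Hartung \cite{BH15}]\label{main}
Let $A$ satisfy (A1) and (A2), and let
$\tilde m(t)=\sqrt2t-\frac1{2\sqrt2}\ln t$. Then the martingale $Y_{\s_b}(s)$
is uniformly integrable, and there are a constant $\wt C(\s_e)\in(0,\infty)$
and a point process $\Lambda$, which depend on $A$ only through $\s_e$, such
that the following holds.
\begin{itemize}
\item[(i)] For all $x\in\R$,
\begin{equation}
\lim_{t\uparrow\infty}\P\Big(\max_{k\leq n(t)}x_k(t)-\tilde m(t)\leq x\Big)
=\E\Big[\eee^{-\wt C(\s_e)Y_{\s_b}\eee^{-\sqrt2x}}\Big].
\end{equation}
\item[(ii)] In law, for the vague topology, as $t\uparrow\infty$,
\begin{equation}\label{limit}
\sum_{k\leq n(t)}\delta_{x_k(t)-\tilde m(t)}\to
\sum_{i,j}\delta_{\eta_i+\s_e\Lambda^{(i)}_j}.
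\end{equation}
Here the $\eta_i$ are the atoms of a Cox process directed by
$\wt C(\s_e)Y_{\s_b}\sqrt2\eee^{-\sqrt2y}dy$, and the $\Lambda^{(i)}$ are
copies of $\Lambda$, independent of each other and of the Cox process. If
$\s_e<\infty$, then $\Lambda$ is the limit in law of $\Delta_t$ conditioned on
$\{M_t\geq\sqrt2\s_et\}$, and
\begin{equation}\label{constant}
\wt C(\s_e)=\lim_{t\uparrow\infty}
\s_e\sqrt t\,\eee^{(\s_e^2-1)t}\,\P\big(M_t\geq\sqrt2\s_et\big).
\end{equation}
\item[(iii)] If $\s_e=\infty$, then $\wt C(\infty)=1/\sqrt{4\pi}$ and
$\Lambda=\delta_0$, so that the limit is a Cox process.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{BH15} it is also assumed that, near $0$ and near $1$, the function $A$
lies between functions that are tangent to it and have bounded second
derivatives. This is not needed here.
\end{remark}

\begin{remark}
The constant \eqref{constant} is the one of \cite{BH15}, where it is written in
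terms of the solution $\P(M_t\geq x)$ of the F-KPP equation. The directing
measure in (ii) is printed there without the factor $\sqrt2$. This factor is
forced if the same constant is to appear in (i) and (ii).
\end{remark}

\subsection{Outline of the proof}

Call a particle \emph{successful} if it has a descendant above
$\tilde m(t)+a$ at time $t$. The extremal process above this level splits into
clusters, one for each successful particle alive at time $s$. As $s$ increases,
the splitting changes only when a particle has two successful children. This
happens at rate at most $Kh^2$, where $h$ is the probability of success from
the current position. Let $w$ be the expected number of descendants above the
level. Since $h\leq\min(1,w)$, we have $h^2\leq w^{1+\theta}$ for
$0<\theta\leq1$, and the mean of $w^{1+\theta}$ is a Gaussian integral. For
small $\theta$ it shows that such branchings occur only near the times $0$ and
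$t$ (Section \ref{sec2}).

Hence the clusters rooted at a large fixed time $r$, which are conditionally
independent, can be replaced by the clusters rooted at time $t-R$, whose
intensity is a first moment. This gives the Laplace functional (Section
\ref{sec3}). The same estimate, applied to a constant speed $\s_e^2$,
identifies the limit in terms of conditioned BBM (Section \ref{sec4}). Two
short auxiliary computations are done in Section \ref{sec5}.

Several ingredients have precedents. That extremal particles separate either
early or late was shown for standard BBM in \cite{ABK11}, and this picture also
underlies \cite{BH14,BH15}. Conditioning on an early time is the idea of
\cite{LS}. Counting successful particles shortly before the final time is a
device of Bramson, Ding and Zeitouni \cite{BDZ}. Moments of order $1+\theta$
are a classical tool for additive martingales, see Neveu \cite{Ne}, and Lemma
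\ref{pairs} below can be read as Duhamel's formula for the F-KPP equation with
a quadratic bound on the non-linearity. The existence of the limit
\eqref{constant} goes back to Chauvin and Rouault \cite{CR}, and the measures
$\nu_R$ of Section \ref{sec4} are another way of writing the spine measures of
\cite{BBCM}. What we add is the combination of Lemmata \ref{pairs} and
\ref{gauss}, which replaces both the two-speed analysis and the comparison
argument.

Apart from textbook measure theory, we use the branching property, the
many-to-one formula
$\E\sum_{i\leq n(s)}f(x_i(s))=\eee^s\,\E f(B_{V(s)})$, and the fact that point
processes converge in law for the vague topology if their Laplace functionals
converge for all continuous $\phi\geq0$ with compact support
\cite[Chapter 16]{Ka}.

\section{Localisation of branching times}\label{sec2}

We treat two choices of a speed function $V$ and a level $m$ together, always
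with $t\geq2$.
\begin{itemize}
\item[] \emph{Case I.} $V(s)=tA(s/t)$ and $m=\tilde m(t)$.
\item[] \emph{Case II.} $V(s)=\s^2s$ and $m=\sqrt2\s^2t$, where $1<\s<\infty$.
Here $x=\s\bar x$, and we put $\s_b=\s_e=\s$.
\end{itemize}
Set
\begin{equation}
T=V(t),\qquad \ell=\sqrt2T-m,\qquad
\kappa=T^{-1/2}\eee^{t-T+\sqrt2\ell}.
\end{equation}
Then $\kappa=1$ in Case I, and $1/\kappa=\s\sqrt t\,\eee^{(\s^2-1)t}$ in Case
II. In both cases,
\begin{equation}\label{basic}
0\leq\sqrt2\ell\leq\tfrac12\ln T,\qquad T\leq m\leq\sqrt2T,\qquad
T-V(s)\geq t-s,
\end{equation}
and, for fixed $s\geq0$, as $t\uparrow\infty$,
\begin{equation}\label{slopes}
V(s)\to\s_b^2s,\qquad T-V(t-s)\to\s_e^2s.
\end{equation}
We fix $\theta\in(0,1]$ such that $1+\theta<\s^2$ in Case II, and such that, in
Case I,
\begin{equation}\label{gap}
x-A(x)\geq2\theta x(1-x),\qquad 0\leq x\leq1.
\end{equation}
This is possible because $(x-A(x))/(x(1-x))$ is positive on $(0,1)$, is lower
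semicontinuous ($A$ is non-decreasing and right-continuous), and has the limits
$1-\s_b^2>0$ and $\s_e^2-1>0$ at the endpoints.

Let $\MM$ be the set of point measures on $\R$ that are finite on every
half-line $[a,\infty)$. A \emph{test function with threshold $a$} is a
measurable map $F:\MM\to[0,1]$ such that $F(0)=0$ and $F(\mu)$ depends only on
the restriction of $\mu$ to $[a,\infty)$. Let
$\EE_t=\sum_{k\leq n(t)}\delta_{x_k(t)-m}$, and let $\EE_t^{s,i}$ be the part
of this sum that comes from the descendants of the particle $i$ alive at time
$s$. Given $F$, define
\begin{equation}
S(s)=\sum_{i\leq n(s)}F\big(\EE_t^{s,i}\big),\qquad 0\leq s\leq t.
\end{equation}
In particular, $S(0)=F(\EE_t)$. Below, the constants $\gamma>0$ and $C<\infty$
may depend on $A$ (or $\s$), on $K$ and on $a$. They do not depend on $F$, $t$,
$r$ or $R$.

\begin{proposition}\label{loc}
Let $F$ be a test function with threshold $a$, and let $r,R\geq0$ with
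$r+R\leq t$.
\begin{itemize}
\item[(a)] In Case I,
$\E|S(r)-S(t-R)|\leq C(\eee^{-\gamma r}+\eee^{-\gamma R})$.
\item[(b)] In Case I with $\s_e=\infty$,
$\limsup_{t\uparrow\infty}\E|S(r)-S(t)|\leq C\eee^{-\gamma r}$.
\item[(c)] In Case II, $\E|S(0)-S(t-R)|\leq C\kappa\,\eee^{-\gamma R}$.
\end{itemize}
\end{proposition}

The proof requires two lemmata. Call a particle \emph{successful} if it has a
descendant in $[m+a,\infty)$ at time $t$, and let $h(s,x)$ be the probability
that a particle at $x$ at time $s<t$ is successful. With $g_D$ the centred
Gaussian density of variance $D$, the expected number of such descendants is
\begin{equation}
w(s,x)=\eee^{t-s}\int_a^\infty g_{T-V(s)}(m+y-x)\,dy.
\end{equation}
Since $h\leq\min(1,w)$, we have $h^2\leq w^{1+\theta}$. The many-to-one formula
then gives
\begin{equation}\label{q}
\E\sum_{i\leq n(s)}h(s,x_i(s))^2\leq
q(s)\equiv\eee^s\,\E\big[w(s,B_{V(s)})^{1+\theta}\big].
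\end{equation}

\begin{lemma}\label{pairs}
For $0\leq r\leq s\leq t$, we have $\E|S(r)-S(s)|\leq K\int_r^sq(u)\,du$.
\end{lemma}

\begin{proof}
The function $S$ is constant between branching times. At a branching, a term
$F(\mu_1+\dots+\mu_k)$ is replaced by $F(\mu_1)+\dots+F(\mu_k)$, where $\mu_j$
is the part of $\EE_t$ that comes from the $j$-th child. Let $N$ be the number
of successful children. If $N\leq1$, the two expressions are equal. If
$N\geq2$, both lie in $[0,N]$. In either case they differ by at most $N(N-1)$.

Given that the branching occurs at time $u$ and position $x$ and produces $k$
children, $N$ is binomial with parameters $k$ and $h(u,x)$. Averaging over $k$,
the mean of $N(N-1)$ is $Kh(u,x)^2$. Every particle branches at rate one, so
\[
\E|S(r)-S(s)|\leq K\int_r^s\E\sum_{i\leq n(u)}h(u,x_i(u))^2\,du,
\]
and \eqref{q} completes the proof.
\end{proof}

\begin{lemma}\label{gauss}
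For $0\leq s<t$,
\begin{equation}\label{qbound}
q(s)\leq C\kappa\big(1+(t-s)^{-1/2}\big)\eee^{-\theta\Gamma(s)},
\quad\text{where}\quad
\Gamma(s)=\frac{T-V(s)}{1+\theta V(s)/T}-(t-s).
\end{equation}
\end{lemma}

\begin{proof}
Write $D=T-V(s)$, $U=T+\theta V(s)$ and $X=B_{V(s)}$, and let $\|\cdot\|$ be
the norm of $L^{1+\theta}(\P)$. Since $D+(1+\theta)V(s)=U$, a Gaussian
integration gives, for $z\in\R$,
\begin{equation}\label{integral}
\|g_D(z-X)\|^{1+\theta}
=(2\pi)^{-(1+\theta)/2}D^{-\theta/2}U^{-1/2}\eee^{-(1+\theta)z^2/(2U)}.
\end{equation}
By Minkowski's inequality, \eqref{integral} and $(m+y)^2\geq m^2+2my$,
\[
\|w(s,X)\|\leq\eee^{t-s}\,\|g_D(m-X)\|\int_a^\infty\eee^{-my/U}dy.
\]
The last integral is at most $C$, because $1/2\leq m/U\leq\sqrt2$ by
\eqref{basic}. As $U\geq T$, we get
\begin{equation}\label{step}
q(s)\leq C\,\eee^{t+\theta(t-s)}D^{-\theta/2}T^{-1/2}
\eee^{-(1+\theta)m^2/(2U)}.
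\end{equation}
Now $(1+\theta)T=U+\theta D$ and $m^2/(2T)\geq T-\sqrt2\ell$. Using
\eqref{basic} again,
\[
\frac{(1+\theta)m^2}{2U}=\frac{m^2}{2T}\Big(1+\frac{\theta D}{U}\Big)
\geq T-\sqrt2\ell+\frac{\theta DT}{U}-\frac{\theta D}{2T}\ln T.
\]
Inserting this into \eqref{step} yields
\[
q(s)\leq C\kappa\,\big(T^{D/T}/D\big)^{\theta/2}\,\eee^{-\theta\Gamma(s)}.
\]
By convexity, $T^b\leq1+bT$ for $0\leq b\leq1$. Hence
$T^{D/T}/D\leq1+1/D\leq1+1/(t-s)$, and \eqref{qbound} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loc}]
In Case I, put $\tau=s/t$. By \eqref{gap} and $A(\tau)\leq\tau$,
\begin{equation}\label{GammaI}
\Gamma(s)=t\,\frac{\tau-A(\tau)-\theta A(\tau)(1-\tau)}{1+\theta A(\tau)}
\geq\frac\theta2\,t\tau(1-\tau)\geq\frac\theta4\min(s,t-s).
\end{equation}
In Case II,
\begin{equation}\label{GammaII}
\Gamma(s)\geq\Big(\frac{\s^2}{1+\theta}-1\Big)(t-s).
\end{equation}
Integrating \eqref{qbound} and applying Lemma \ref{pairs} gives (a) and (c).

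If $\s_e=\infty$, then for every fixed $u>0$ we have
$\Gamma(t-u)\geq\frac12(T-V(t-u))-u\to\infty$ by \eqref{slopes}, so
$q(t-u)\to0$. For $u\leq t/2$, \eqref{qbound} and \eqref{GammaI} bound $q(t-u)$
by $C(1+u^{-1/2})\eee^{-\gamma u}$. Thus $\int_{t/2}^tq\to0$ by dominated
convergence. Since $\int_r^{t/2}q\leq C\eee^{-\gamma r}$, this proves (b).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

We first state three results whose proofs are given in Sections \ref{sec4} and
\ref{sec5}. For $\mu\in\MM$, write $y+\s\mu$ for the image of $\mu$ under
$x\mapsto y+\s x$, and $\mu(\phi)$ for $\int\phi\,d\mu$. For a test function
$F$ and $R\geq0$, with $R=0$ if $\s_e=\infty$, define
\begin{equation}\label{cR}
c_R(F)=\frac{\eee^{-(1+\s_e^2)R}}{\sqrt{2\pi}}\int_\R\eee^{-\sqrt2y}\,
\E F\Big(\sum_{k\leq n(R)}\delta_{y+\s_e\bar x_k(R)}\Big)dy.
\end{equation}
The first result is a first moment computation.

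\begin{lemma}\label{first}
Fix $r,R\geq0$, with $R=0$ if $\s_e=\infty$. In both cases, as
$t\uparrow\infty$,
\[
\kappa^{-1}\E[S(t-R)\mid\FF_r]\to c_R(F)\,Y_{\s_b}(r)\quad\text{in law}.
\]
In particular, $\kappa^{-1}\E S(t-R)\to c_R(F)$.
\end{lemma}

The second result serves only to show that $\wt C(\s_e)>0$ and $\E Y_{\s_b}=1$.

\begin{lemma}\label{thin}
For $0<\epsilon<1$, let $F_\epsilon(\mu)=1-(1-\epsilon)^{\mu([0,\infty))}$. In
both cases, with $C$ independent of $\epsilon$,
\[
\liminf_{t\uparrow\infty}\kappa^{-1}\E F_\epsilon(\EE_t)\geq
\frac{\epsilon}{\sqrt{4\pi}}-C\epsilon^{1+\theta}.
\]
\end{lemma}

The third result identifies the limit of $c_R$.

\begin{proposition}\label{cluster}
Let $1<\s_e<\infty$. The limit \eqref{constant} exists in $(0,\infty)$.
Conditioned on $\{M_t\geq\sqrt2\s_et\}$, the process $\Delta_t$ converges in
law to a point process $\Lambda$ whose largest atom is $0$. For every test
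function $F$, as $R\uparrow\infty$,
\begin{equation}\label{c}
c_R(F)\to c(F)\equiv
\wt C(\s_e)\int_\R\sqrt2\eee^{-\sqrt2y}\,\E F(y+\s_e\Lambda)\,dy.
\end{equation}
\end{proposition}

For $\s_e=\infty$ we set $c(F)\equiv c_0(F)$. This is the expression in
\eqref{c} with $\wt C(\infty)=1/\sqrt{4\pi}$ and $\Lambda=\delta_0$.

\begin{proof}[Proof of Theorem \ref{main}]
We are in Case I. Let $\phi:\R\to[0,\infty]$ be measurable and zero on some
half-line $(-\infty,a)$. Then $F(\mu)=1-\eee^{-\mu(\phi)}$ is a test function
with threshold $a$. We claim that
\begin{equation}\label{laplace}
\lim_{t\uparrow\infty}\E\big[\eee^{-\EE_t(\phi)}\big]
=\E\big[\eee^{-c(F)Y_{\s_b}}\big].
\end{equation}
Fix $r$ and put $v_i=\E[F(\EE_t^{r,i})\mid\FF_r]$. Then
$0\leq v_i\leq h(r,x_i(r))$ and $\sum_iv_i=\E[S(r)\mid\FF_r]$. By the branching
property,
\[
\E\big[\eee^{-\EE_t(\phi)}\mid\FF_r\big]=\prod_{i\leq n(r)}(1-v_i),
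\]
and this product differs from $\prod_i\eee^{-v_i}$ by at most $\sum_iv_i^2$.
Since $\eee^{-x}$ is $1$-Lipschitz on $[0,\infty)$, \eqref{q} gives
\begin{equation}\label{compare}
\Big|\E\big[\eee^{-\EE_t(\phi)}\big]
-\E\big[\eee^{-\E[S(t-R)\mid\FF_r]}\big]\Big|
\leq q(r)+\E|S(r)-S(t-R)|.
\end{equation}
By \eqref{qbound} and \eqref{GammaI}, $q(r)\leq C\eee^{-\gamma r}$ for
$t\geq2r$. If $\s_e<\infty$, Proposition \ref{loc}(a) and Lemma \ref{first}
therefore imply
\[
\limsup_{t\uparrow\infty}\Big|\E\big[\eee^{-\EE_t(\phi)}\big]
-\E\big[\eee^{-c_R(F)Y_{\s_b}(r)}\big]\Big|
\leq C\big(\eee^{-\gamma r}+\eee^{-\gamma R}\big).
\]
Letting $r,R\uparrow\infty$ and using \eqref{c}, we obtain \eqref{laplace}. If
$\s_e=\infty$, take $R=0$ in \eqref{compare}, use Proposition \ref{loc}(b)
instead of (a), and let $r\uparrow\infty$.

For $\phi=\infty\cdot\one_{(x,\infty)}$ we have
$F(y+\s_e\Lambda)=\one_{y>x}$, so $c(F)=\wt C(\s_e)\eee^{-\sqrt2x}$, and
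\eqref{laplace} is Assertion (i). By the exponential formula for Poisson
processes, the right-hand side of \eqref{laplace} is the Laplace functional of
the cluster process in \eqref{limit}. Taking $\phi$ continuous with compact
support, we obtain Assertions (ii) and (iii).

It remains to prove uniform integrability. Since
$F_\epsilon(\mu)\leq\epsilon\mu([0,\infty))$, integrating over $y$ in
\eqref{cR} and using the many-to-one formula gives
$c_R(F_\epsilon)\leq\epsilon/\sqrt{4\pi}$. The same bound then holds for
$c(F_\epsilon)$. By Lemma \ref{thin} and by \eqref{laplace} with
$\phi=-\ln(1-\epsilon)\one_{[0,\infty)}$,
\[
\frac\epsilon{\sqrt{4\pi}}-C\epsilon^{1+\theta}
\leq1-\E\big[\eee^{-c(F_\epsilon)Y_{\s_b}}\big]
\leq\frac{\epsilon}{\sqrt{4\pi}}\,\E Y_{\s_b}.
\]
Dividing by $\epsilon$ and letting $\epsilon\downarrow0$ shows
$\E Y_{\s_b}\geq1$. By the lemmata of Fatou and Scheff\'e, the martingale
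converges in $L^1$, and so it is uniformly integrable.
\end{proof}

\section{Proof of Proposition \ref{cluster}}\label{sec4}

We work in Case II with $\s=\s_e$. Define finite measures $\nu_R$ on $\MM$ by
\begin{equation}
\nu_R(G)=\frac1{\sqrt{4\pi}}\,
\E\Big[\eee^{\sqrt2\s M_R-(1+\s^2)R}\,G(\Delta_R)\Big].
\end{equation}
Their total mass is at most $\E Y_\s(R)/\sqrt{4\pi}=1/\sqrt{4\pi}$, and they
are carried by configurations whose largest atom is $0$. Exchanging integral
and expectation in \eqref{cR} and shifting $y$ by $\s M_R$ gives
\begin{equation}\label{shift}
c_R(F)=\int_\R\sqrt2\eee^{-\sqrt2y}\int_\MM F(y+\s\lambda)\,\nu_R(d\lambda)\,dy.
\end{equation}

Say that a measurable function $G:\MM\to[0,1]$ has \emph{range $b$} if
$G(\lambda)$ depends only on the restriction of $\lambda$ to $[-b,\infty)$,
where $b\geq0$. For such $G$, set
\[
F_G(\mu)=\one_{\{\max\mu\geq0\}}\,G\big(\s^{-1}(\mu-\max\mu)\big),
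\qquad F_G(0)=0,
\]
where $\max\mu$ is the largest atom of $\mu$. This is a test function with
threshold $-\s b$. Moreover,
$F_G(\EE_t)=\one_{\{M_t\geq\sqrt2\s t\}}G(\Delta_t)$, and $c_R(F_G)=\nu_R(G)$
by \eqref{shift}. Hence Proposition \ref{loc}(c) and Lemma \ref{first} give
\begin{equation}\label{cauchy}
\limsup_{t\uparrow\infty}
\Big|\kappa^{-1}\E\big[G(\Delta_t);\,M_t\geq\sqrt2\s t\big]-\nu_R(G)\Big|
\leq C\eee^{-\gamma R},
\end{equation}
with the same constants for all $G$ of range $b$.

It follows that
$|\nu_R(G)-\nu_{R'}(G)|\leq C(\eee^{-\gamma R}+\eee^{-\gamma R'})$ for all
these $G$. Thus the images of $\nu_R$ under restriction to $[-b,\infty)$
converge in total variation as $R\uparrow\infty$. The limits are consistent in
$b$, so by Kolmogorov's extension theorem they are the images of one finite
measure $\nu$ on $\MM$. By \eqref{cauchy}, for every $G$ of finite range,
\begin{equation}\label{nu}
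\lim_{t\uparrow\infty}\kappa^{-1}\E\big[G(\Delta_t);\,M_t\geq\sqrt2\s t\big]
=\lim_{R\uparrow\infty}\nu_R(G)=\nu(G).
\end{equation}

Taking $G=1$ shows that the limit \eqref{constant} exists and equals
$\nu(\MM)$. It is positive by Lemma \ref{thin} with $\epsilon$ small, because
$\P(M_t\geq\sqrt2\s t)\geq\E F_\epsilon(\EE_t)$. Let $\Lambda$ have law
$\nu/\nu(\MM)$. Its largest atom is $0$, as this is an event of finite range.
Taking $G(\lambda)=\eee^{-\lambda(\phi)}$ in \eqref{nu}, with $\phi\geq0$
continuous and compactly supported, shows that the conditioned process
$\Delta_t$ converges in law to $\Lambda$.

Finally, let $F$ have threshold $a$. The inner integral in \eqref{shift} is at
most $1$ and vanishes for $y<a$. For $y\geq a$ the function
$\lambda\mapsto F(y+\s\lambda)$ has finite range, so the inner integral
converges to $\wt C(\s)\,\E F(y+\s\Lambda)$. Dominated convergence gives
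\eqref{c}. \qed

\section{Proofs of the auxiliary lemmata}\label{sec5}

\begin{proof}[Proof of Lemma \ref{first}]
Let $W=V(t-R)-V(r)$. By \eqref{slopes}, $T-W\to\s_b^2r+\s_e^2R<\infty$. Let
$f_t(y)$ be the mean of $F(\EE_t^{t-R,j})$ when the particle $j$ is at $m+y$ at
time $t-R$. By the branching property and the many-to-one formula,
$\E[S(t-R)\mid\FF_r]=\sum_{i\leq n(r)}H_t(x_i(r))$, where
\[
H_t(x)=\eee^{t-R-r}\int_\R g_W(m+y-x)f_t(y)\,dy.
\]
Write $m+y-x=\sqrt2W+z$, that is, $z=y-x+\sqrt2(T-W)-\ell$. Expanding the
square gives
\begin{equation}\label{density}
\kappa^{-1}\eee^t g_W(m+y-x)=\sqrt{\frac T{2\pi W}}\;
\eee^{-(T-W)-\sqrt2(y-x)-z^2/(2W)}.
\end{equation}
Here $T/W\to1$, and $z^2/W\to0$ for bounded $x$ and fixed $y$, since
$\ell=O(\ln t)$.

Next we show that, for every $y$,
\begin{equation}\label{ft}
f_t(y)\to\E F\Big(\sum_{k\leq n(R)}\delta_{y+\s_e\bar x_k(R)}\Big).
\end{equation}
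For $R=0$ both sides equal $F(\delta_y)$. For $R>0$, condition on the subtree
of $j$, with time counted from $t-R$. The displacements of its leaves are
centred Gaussian with covariances $V(t-R+d_{kl})-V(t-R)$, which tend to
$\s_e^2d_{kl}$ by \eqref{slopes}. The limiting matrix is almost surely
non-singular, since every leaf has a final edge of positive length. Hence the
Gaussian densities converge, and Scheff\'e's lemma gives \eqref{ft}.

By the many-to-one formula and the exponential Chebyshev inequality,
\[
f_t(y)\leq\min\big(1,\ \eee^{R+2(y-a)+2(T-V(t-R))}\big).
\]
As $T-V(t-R)$ is bounded in $t$, the functions $\eee^{-\sqrt2y}f_t(y)$ have a
common integrable majorant. By \eqref{density}, \eqref{ft} and dominated
convergence,
\[
\kappa^{-1}H_t(x)\to c_R(F)\,\eee^{-(1+\s_b^2)r+\sqrt2x},
\]
locally uniformly in $x$. Finally, given the tree up to time $r$, the Gaussian
vector $(x_i(r))_{i\leq n(r)}$ converges in law to
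$(\s_b\bar x_i(r))_{i\leq n(r)}$, because its covariances converge by
\eqref{slopes}. This proves the first assertion. The second is the case $r=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{thin}]
Let $F(\mu)=\one_{\{\mu([0,\infty))>0\}}$, which has threshold $0$. Keep each
particle alive at time $t$ independently with probability $\epsilon$, and let
$S_\epsilon$ be defined like $S$, from the kept particles only. Then
$\E S_\epsilon(0)=\E F_\epsilon(\EE_t)$ and
$\E S_\epsilon(t)=\epsilon\,\E S(t)$.

Now call a particle successful if it has a kept descendant in $[m,\infty)$.
Different children are still successful independently, and the probability of
success is at most $\min(1,\epsilon w)$. So the proof of Lemma \ref{pairs}
applies to $S_\epsilon$, with $\epsilon^{1+\theta}q$ in place of $q$. Hence
\[
\E F_\epsilon(\EE_t)\geq\epsilon\,\E S(t)-K\epsilon^{1+\theta}\int_0^tq(u)\,du.
\]
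By \eqref{qbound}, \eqref{GammaI} and \eqref{GammaII}, the integral is at most
$C\kappa$. By Lemma \ref{first}, $\kappa^{-1}\E S(t)\to c_0(F)=1/\sqrt{4\pi}$.
This proves the lemma.
\end{proof}

\end{document}
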